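# Stable SBP-SAT methods for elastic waves without full compatibility or pointwise positive stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almquist and Dunham proved that a self-adjoint summation-by-parts discretization of the anisotropic elastic wave equation is stable on curvilinear multiblock grids. Their theorem requires fully compatible operators and a stiffness tensor that is positive semidefinite at every point. We remove both hypotheses. For semidefinite stiffness, we prove stability with the standard compatible operators at their full order of accuracy, and we determine the least admissible penalty on a clamped face. For indefinite stiffness, as in prestressed solids, we prove that the scheme is coercive uniformly in the grid spacing if and only if the continuous problem is coercive. The penalty is explicit and can be chosen independently of the coercivity constant. The proof turns grid functions into Hilbert-space-valued functions on which the difference operator acts as a derivative.

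## 1 Introduction

This paper concerns the stability of finite difference methods for elastic waves in second-order form. Summation-by-parts (SBP) operators [10], combined with simultaneous approximation terms (SATs) [4], give discretizations that conserve an energy. When displacement and interface conditions are imposed weakly, that energy contains indefinite boundary terms, and the difficulty is to bound it from below.

Duru and Virta [6] treated isotropic media, and Petersson and Sjögreen [13] treated anisotropic media with ghost points. The most general SBP-SAT result we know is due to Almquist and Dunham [1, Theorems 2 and 4]. It covers anisotropic media on curvilinear multiblock grids under two hypotheses.

The first hypothesis is *full compatibility* of the operators. The standard narrow-stencil operators of Mattsson [11] are only compatible, and adapting them costs one order of accuracy at the boundary. Compatible operators were analyzed for scalar equations in [2, 7], and exact one-dimensional penalty limits were studied in [8]. The positivity property needed for elasticity is posed as an open problem in [1, Section 5.2]. Even the scalar argument breaks down when the coefficient degenerates near the boundary [17].

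The second hypothesis is *pointwise semidefiniteness* of the stiffness tensor. It excludes compressive prestress. An initial stress $\sigma_{IK}$ adds $\sigma_{IK}\delta_{JL}$ to a tensor with the minor symmetries, and the sum is negative on infinitesimal rotations when $\sigma$ is negative definite. The natural condition for the continuous problem is coercivity of the total strain energy. For a homogeneous half-space with a free surface, coercivity is equivalent to strong well-posedness [14].

Our results are as follows.

- For every semidefinite stiffness field, we obtain an energy-stable scheme with compatible operators and no loss in the order of the truncation error (Theorem 1). Its penalty is optimal on clamped faces (Theorem 2). The open positivity property holds under a nondegeneracy condition and is false in general (Section 4.2).
- For every coercive problem, with any combination of Robin, displacement and interface conditions, an explicit penalty makes the scheme stable on fine grids. Conversely, uniform discrete coercivity implies continuous coercivity (Theorem 4).
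- For nullspace-consistent narrow-stencil operators, the discrete eigenvalues converge. Hence a positive definite continuous energy gives a positive definite discrete energy on fine grids (Theorem 5).

For discontinuous Galerkin methods, Gårding inequalities without pointwise positivity are known [12], and penalties adapted to the negative part of the moduli appear in [9]. Those methods contain a conforming subspace on which the discrete gradient is exact. SBP finite differences have no such subspace, and our main step is to construct a substitute. We use the classical translation representation of a contraction semigroup [16], lifted gradients [3], and the IMS localization formula [5].

Sections 2–4 describe the grids, equations and operators. Section 5 treats semidefinite stiffness. Section 6 proves a discrete Gårding inequality, and Section 7 applies it to coercive problems. Section 8 concludes.

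## 2 Notation conventions

Let $d\ge2$. The closed domain $\bar\Omega\subset\mathbb R^d$ is a finite union of blocks with disjoint interiors. Block $b$ is the image of a reference box $\omega^b=\prod_i[0,L_i^b]$ under a $C^1$ diffeomorphism $x\mapsto X$. Its *cells* are the images of the box and of its closed faces of all dimensions. The word *face* is reserved for dimension $d-1$.

The decomposition is conforming in the following sense.

- Two blocks intersect in a union of common cells, on which their reference coordinates are related by an isometry.
- A face belongs either to one block (an outer face) or to two (an interface).
- The blocks containing a point are connected through interfaces containing that point.

Each box carries a Cartesian grid of spacing $h$, with $L_i^b/h$ an integer. A grid function has one value per block at a shared point.

A *side* is a face together with one of its blocks, and $\nu$ is its outward reference normal. We write $(\cdot,\cdot)$ for the sum of the $L^2$ products over the boxes and $\langle\cdot,\cdot\rangle$ for the sum over all sides. The norms are $\|\cdot\|$ and $\|\cdot\|_\partial$. For grid functions, the same symbols denote SBP quadratures. The symbol $\succeq$ orders symmetric matrices, and $C$ is a constant independent of $h$.

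## 3 Equations of linear elasticity

In reference coordinates, with summation over repeated indices, the equations are [1, Section 3]
$$
\varrho\,\ddot u_j=\partial_i c_{ijk\ell}\partial_k u_\ell,\qquad \varrho=J\rho,\qquad c_{ijk\ell}=J\frac{\partial x_i}{\partial X_I}C_{IjK\ell}\frac{\partial x_k}{\partial X_K}.
$$
Here $J>0$ is the Jacobian, $\rho>0$ the density and $C_{IJKL}$ the stiffness tensor. We assume that $\varrho$ and $c$ are continuous on each closed block and that $c_{ijk\ell}=c_{k\ell ij}$.

We write $S:cS=S_{ij}c_{ijk\ell}S_{k\ell}$ and denote row $i$ of $S$ by $S_i$. Fix $c_\pm\ge0$ such that
$$
-c_-|S|^2\le S:cS\le c_+|S|^2 .
$$
The *normal block* in direction $i$ is the symmetric matrix $B=(c_{iji\ell})_{j,\ell}$, with no sum over $i$.

Displacement and traction are continuous across interfaces. Each outer face is either clamped, $u=0$, or carries the Robin condition $\nu_ic_{ijk\ell}\partial_ku_\ell+U_{j\ell}u_\ell=0$, with $U\succeq0$ continuous. We set $U=0$ on the other faces. We omit forcing and boundary data, which do not change the spatial operator.

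Let $\mathcal V$ be the space of blockwise Lipschitz vector fields that are continuous across interfaces and vanish on clamped faces. The energy form is
$$
a(\psi,\phi)=(\nabla\psi,c\nabla\phi)+\langle\psi,U\phi\rangle .
$$
The problem is *coercive* if
$$
a(\phi,\phi)\ge\alpha\|\nabla\phi\|^2-\kappa\|\phi\|^2\qquad\text{for all }\phi\in\mathcal V \tag{1}
$$
with some $\alpha>0$ and some $\kappa$. We shall also consider the borderline case $\alpha=0$.

Test (1) with $\chi(x)g\sin(nx_i)$, where $g\in\mathbb R^d$ and $\chi$ is supported inside a block, and let $n\to\infty$. This shows that (1) implies $B\succeq\alpha I$ for every normal block.

## 4 Summation-by-parts operators

We write the one-dimensional operators for unit spacing on the nodes $s=0,\dots,N$. Let $\mathsf H=\operatorname{diag}(w_s)$, with $w_s>0$, $w_0=\theta$, and $w_s=1$ away from the ends. The approximations of $\partial_x$ and $\partial_xb\,\partial_x$ satisfy
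$$
\mathsf{HD}+\mathsf D^T\mathsf H=e_Ne_N^T-e_0e_0^T, \tag{2}
$$
$$
\mathsf H\mathsf D_2(b)=-\mathsf D^T\mathsf Hb\mathsf D-\sum_sb_sR_s+(e_Ne_N^T-e_0e_0^T)\,b\,\hat{\mathsf D}. \tag{3}
$$
They are *compatible* if every $R_s\succeq0$. They are *fully compatible* if, in addition, the row
$$
\delta^T=e_0^T(\hat{\mathsf D}-\mathsf D)
$$
vanishes.

We consider compatible operators with a repeating interior stencil and fixed, mirror-symmetric closures. The matrix $\mathsf D$ is exact on polynomials of degree at most $q$, where $q\ge1$, and $\delta^T$ and all $R_s$ annihilate these polynomials. Each $R_s$ involves only nodes within a fixed distance of $s$. The operators of [11] have these properties; see [1, Section 4].

We also assume the scalar inequality
$$
\sum_{s<m}f^TR_sf\ge\theta_R(\delta^Tf)^2\qquad\text{for all } f, \tag{4}
$$
for some fixed $m\ge1$ and $\theta_R>0$. It is trivial for fully compatible operators. For the operators of [11] of orders 2, 4 and 6, it follows from [2, Lemma 1] by letting the coefficient there tend to the indicator of the first $m$ nodes. The values given in [2] are $m=2,4,7$ and $\theta_R\approx1,\ 0.5776,\ 0.3697$. We take $N\ge2m$, and large enough that the closures are separated.

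By (4), $\delta$ is orthogonal to the null space of $\sum_{s<m}R_s$. Hence there is a vector $z$ with
$$
\sum_{s<m}R_sz=\delta .
$$
Put $\pi_s=z^TR_sz\ge0$ and $\zeta=\sum_{s<m}\pi_s=\delta^Tz$. Then (4) gives $\zeta\le1/\theta_R$.

For the second-order operator, $\theta=\frac12$, $R_0=R_N=0$, and
$$
f^TR_sf=\tfrac14(f_{s-1}-2f_s+f_{s+1})^2,\qquad \delta^Tf=-\tfrac12(f_0-2f_1+f_2). \tag{5}
$$
Thus $\pi_0=0$ and $\pi_1=\zeta=1$.

### 4.1 The discrete elastic operator

Let $D_i$ apply $h^{-1}\mathsf D$ in direction $i$, and let $Du$ be the discrete gradient, with rows $D_iu$.

On a grid line, let $f_s\in\mathbb R^d$ be the values of $u$, and let $B_s$ be the normal blocks in the direction of the line. Write $f^{(j)}$ for component $j$ of $f$, and define
$$
r_s(f;B)=B_{j\ell}\,(f^{(j)})^TR_sf^{(\ell)},\qquad W(u,u)=\frac1h\sum_{\text{lines}}w_{\rm line}\sum_sr_s(f;B_s).
$$
Here $w_{\rm line}$ is the transverse quadrature weight, and $W(v,u)$ is defined by polarization. Diagonalizing $B$ shows that $r_s(f;B)\ge0$ when $B\succeq0$.

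At a node on a side, we number the normal grid line inward from $s=0$. The discrete traction is
$$
(Tu)_j=\nu_ic_{ijk\ell}D_ku_\ell-h^{-1}(\Phi f)_j ,
$$
with one of the two choices
$$
\Phi f=B_0\,\delta^Tf\quad\text{(standard)},\qquad \Phi f=\sum_{s<m}B_s\,(z^TR_sf)\quad\text{(averaged)}. \tag{6}
$$
Scalar rows act componentwise, and we also write $\Phi u$ for $\Phi f$.

Let $\mathbb D$ discretize $\partial_ic_{ijk\ell}\partial_k$ using $\mathsf D_2$ when $i=k$ and first derivatives otherwise. By (2) and (3), the standard traction satisfies
$$
(v,\mathbb Du)=\langle v,Tu\rangle-(Dv,cDu)-W(v,u). \tag{7}
$$

The averaged traction is introduced here to handle degenerate materials. The two choices in (6) differ by $\sum_{s<m}(B_s-B_0)\,z^TR_sf$, so they agree for constant coefficients. For Lipschitz $c$ and smooth $u$, we have $B_s-B_0=O(h)$ and $z^TR_sf=O(h^{q+1})$. The tractions therefore differ by $O(h^{q+1})$, which is the accuracy of the boundary derivatives in [11].

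### 4.2 Positivity properties

Suppose that $B_0,\dots,B_{m-1}\succeq0$. For $g\in\mathbb R^d$, define
$$
g^TYg=\sup_f\Big\{-2g\cdot\Phi f-\sum_{s<m}r_s(f;B_s)\Big\}. \tag{8}
$$
Let $\mathcal R$ be the matrix of the quadratic form in (8). The supremum is finite for all $g$ exactly when $\ker\mathcal R\subset\ker\Phi$. We then say that $Y$ *is finite*. In this case the supremum is attained, and $Y=\Phi\mathcal R^+\Phi^T$, where $+$ denotes the pseudoinverse.

**Lemma 1.** *For the averaged traction, $Y$ is always finite and*
$$
Y=\sum_{s<m}\pi_sB_s .
$$
*For the standard traction, if $\operatorname{range}B_0\subset\operatorname{range}B_s$ for all $s<m$, then $Y$ is finite and*
$$
Y\preceq\sum_{s<m}\pi_sB_0B_s^+B_0 .
$$

*Proof.* For any vectors $g_s\in\mathbb R^d$,
$$
0\le\sum_{s<m}r_s(f+zg_s;B_s)=\sum_{s<m}\Big(r_s(f;B_s)+2g_s\cdot B_s(z^TR_sf)+\pi_s\,g_s^TB_sg_s\Big).
$$
For the averaged traction take $g_s=g$, and note that equality holds at $f=-zg$. For the standard traction take $g_s=B_s^+B_0g$. Then $B_sg_s=B_0g$, so the middle terms sum to $2g\cdot B_0\delta^Tf$. ∎

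The open inequality of [1] asks whether $W$ controls the difference $\Delta u=h^{-1}\delta^Tf$ between the two boundary derivatives.

**Lemma 2.** *Suppose that all normal blocks are semidefinite, and that $B_s\succeq\varepsilon B_0$ for $s<m$ at every node of every side, with $\varepsilon>0$. Then*
$$
W(u,u)\ge\varepsilon\theta_Rh\,\langle\Delta u,B_0\Delta u\rangle .
$$

*Proof.* We have $r_s(f;B_s)\ge\varepsilon r_s(f;B_0)$. Apply (4) to each component of $B_0^{1/2}f$, and sum over both ends of all grid lines. ∎

The hypothesis holds with $\varepsilon$ independent of $h$ when the normal blocks are continuous and positive definite.

For general semidefinite $c$, no such inequality holds. Take the second-order operator and a fluid, with energy density $(\operatorname{div}u)^2$, on a polar grid where $x_1$ is the angle. Then $B_s$ has rank one, and its null vector is the radial direction at angle $sh$. Choose $g\in\ker B_1\setminus\ker B_0$. Let $u=g$ on the face $x_1=0$ and $u=0$ elsewhere. By (5), $W(u,u)=0$, whereas $\langle\Delta u,B_0\Delta u\rangle>0$.

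## 5 Energy-stable and self-adjoint SATs for semidefinite stiffness

On each side, let $[u]=u-\hat u$. Here $\hat u$ is zero on a clamped face, the mean of the two values on an interface, and $u$ itself on a Robin face. Assign a symmetric $d\times d$ penalty matrix $Z$ to each node of each side, and define
$$
\begin{aligned}
a_h(v,u)={}&(Dv,cDu)+W(v,u)+\langle v,Uu\rangle\\
&-\langle[v],Tu\rangle-\langle Tv,[u]\rangle+h^{-1}\langle[v],Z[u]\rangle .
\end{aligned}
$$
The scheme is
$$
(v,\varrho\ddot u)+a_h(v,u)=0\qquad\text{for all }v. \tag{9}
$$
By (7), it has the form $\varrho\ddot u=\mathbb Du+SAT$. For $\delta=0$ and
$$
Z=\beta\,\frac d\theta\,B_0,\qquad\beta\ge1, \tag{10}
$$
it is the boundary and interface scheme of [1], written in reference coordinates.

The exact solution satisfies $[u]=0$. Replacing the standard traction by the averaged one therefore changes the truncation error only at boundary nodes, and by $O(h^q)$. This is the order of the closures in [11].

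Since $a_h$ is symmetric, the scheme is self-adjoint and conserves
$$
E=\tfrac12(\dot u,\varrho\dot u)+\tfrac12a_h(u,u).
$$
We call it *energy stable* if $a_h\ge0$. Otherwise it has an exponentially growing solution.

### 5.1 Stability

At each node of a block, let $Lu$ be the sum of $\nu\otimes[u]/(\theta h)$ over the sides of the block through that node. Define the lifted gradient
$$
G=D-L .
$$
The volume weight of a face node is $\theta h$ times its surface weight. Hence $(Lu,S)=\langle[u],\nu_iS_i\rangle$ for every matrix-valued grid function $S$. Completing the square gives
$$
\begin{aligned}
a_h(u,u)={}&(Gu,cGu)-(Lu,cLu)+W(u,u)+2h^{-1}\langle[u],\Phi u\rangle\\
&+h^{-1}\langle[u],Z[u]\rangle+\langle u,Uu\rangle .
\end{aligned} \tag{11}
$$

Let $k_p\le d$ be the number of clamped or interface faces of the block that contain the node $p$. At $p$, the matrix $Lu$ is a sum of $k_p$ mutually orthogonal terms. Apply the Cauchy–Schwarz inequality for the semidefinite tensor $c+c_-I$, and subtract $c_-|Lu|^2$. This yields
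$$
(Lu,cLu)\le(\theta h)^{-1}\big\langle[u],\big(k_pB_0+(k_p-1)c_-I\big)[u]\big\rangle .
$$

Assume now that all normal blocks are semidefinite and that $Y$ is finite on clamped and interface sides. Applying (8) with $g=[u]$ at both ends of every line gives
$$
\widetilde W(u):=W(u,u)+2h^{-1}\langle[u],\Phi u\rangle+h^{-1}\langle[u],Y[u]\rangle\ge0 .
$$
Applying it with $g=2[u]$ gives a bound that we need later:
$$
W(u,u)\le2\widetilde W(u)+2h^{-1}\langle[u],Y[u]\rangle. \tag{12}
$$
Put
$$
Z_*=\frac{k_pB_0+(k_p-1)c_-I}{\theta}+Y .
$$
Then (11) implies
$$
a_h(u,u)\ge(Gu,cGu)+\widetilde W(u)+h^{-1}\langle[u],(Z-Z_*)[u]\rangle. \tag{13}
$$
Taking $c_-=0$ and using Lemma 1 proves our first result.

**Theorem 1.** *Let $c$ be positive semidefinite at every node. If $Y$ is finite and $Z\succeq k_pB_0/\theta+Y$ on clamped and interface sides, then (9) is energy stable. In particular, the averaged traction with*
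$$
Z=\frac{k_p}{\theta}B_0+\sum_{s<m}\pi_sB_s \tag{14}
$$
*gives an energy-stable scheme for every semidefinite stiffness field.*

Only grid values of $c$ enter the proof, so discontinuous materials and approximate metric terms are allowed.

Away from edges and corners, $k_p=1$. For fully compatible operators, (14) is there smaller than (10) by a factor of at least $d$. For the compatible operators of orders 2, 4 and 6 with constant coefficients, the multiplier $1/\theta+1/\theta_R\approx3,\ 4.55,\ 5.87$ of $B_0$ suffices. In three dimensions, the multipliers in (10) are at least $3/\theta\approx6,\ 8.47,\ 9.50$.

### 5.2 Optimality of the penalty

**Theorem 2.** *Let the domain be the unit cube with a Cartesian grid. Faces not specified below are traction free.*

*(a) Clamp the face $x_1=0$. Fix a node $p$ on it, matrices $B_0,\dots,B_{m-1}\succeq0$ on its normal line, either traction, and any penalties. Suppose that at $p$ either $Y$ is not finite or $Z\not\succeq B_0/\theta+Y$. Then the scheme is not energy stable for some semidefinite stiffness field with these normal blocks.*

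*(b) Clamp the faces $x_1=0,\dots,x_k=0$, and use the averaged traction with $Z=\tau B_0+Y$. Energy stability for all semidefinite fields requires $\tau\ge k/\theta$.*

*(c) Clamp the face $x_1=0$ and let $Z=\tau B_0$. The scheme is energy stable for all homogeneous isotropic materials with Lamé parameters $\lambda,\mu>0$ if and only if*
$$
\tau\ge\frac1\theta+\zeta_N,\qquad \zeta_N=\sup_f\Big\{-2\delta^Tf-\sum_{s=0}^Nf^TR_sf\Big\}.
$$
*For the second-order operator this threshold is exactly $3$.*

*Proof.* (a) By (8), there are $g$ and $f$ such that
$$
\Lambda:=g^TZ(p)g-\theta^{-1}g^TB_0g+2g\cdot\Phi f+\sum_{s<m}r_s(f;B_s)<0 .
$$
Adding an affine function to $f$ does not change $\Lambda$. We may therefore assume that $f_0=g$ and $(\mathsf Df)_0=-g/\theta$.

Fix a unit vector $n$. Set $u(p)=g$ and $u=0$ on the rest of the clamped face. On the plane $x_1=sh$, for $s\ge1$, set $u=f_s+(x_2-x_2(p))\,n$. Let $v_s$ be the value of $G_1u$ at node $s$ of the normal line through $p$. Then $v_0=0$, and $G_2u=n$ on this line for $s\ge1$.

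Let $c$ vanish except at the first $m$ nodes of this line, where
$$
S:cS=\big|B_s^{1/2}\big(S_1-(n\cdot S_2)v_s\big)\big|^2 .
$$
This field is semidefinite, has the prescribed normal blocks, and satisfies $(Gu,cGu)=0$. The lines in direction 2 contribute nothing to $W$: their normal block vanishes for $s=0$, and $u$ is affine along them for $s\ge1$. Thus (11) gives $a_h(u,u)=h^{-1}w_{\rm line}\Lambda<0$.

(b) Let $c$ vanish except at the origin, where $S:cS=|S_1+\dots+S_k|^2$. Take $g\ne0$ and a maximizer $f$ in (8), normalized as in (a). Let $u=f$ along each of the first $k$ coordinate axes. Then $(Gu,cGu)=0$ and $\widetilde W(u)=0$. By (11),
$$
a_h(u,u)=h^{-1}w_{\rm line}\,(k\tau-k^2/\theta)\,|g|^2 .
$$

(c) The normal blocks are constant and diagonal, and each line has at most one clamped end. Sufficiency follows from (11), with the whole line used in place of its first $m$ nodes.

For necessity, first let $\lambda=1$ and $\mu=0$. Take a scalar grid function $f$, and add a constant so that $f_0=1$. Set $u_1=f(x_1)$ and $u_2=-x_2G_1u_1$, and let the other components vanish. Then $G_1u_1+G_2u_2=0$, and $u_2$ is affine in $x_2$. Hence
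$$
h\,a_h(u,u)=\tau-\frac1\theta+2\delta^Tf+\sum_{s=0}^Nf^TR_sf .
$$
If $\tau<1/\theta+\zeta_N$, this is negative for some $f$, and it stays negative for small $\mu>0$. For the operator (5), the second differences can be prescribed independently, so $\zeta_N=1$. ∎

**Remark 1.** For the standard traction, the necessity arguments do not use (4). If (4) fails, then $Y$ is infinite for $B_s=I$, and by (a) no penalty works for all semidefinite fields. The necessity argument in (c) does not use compatibility either. If $\sum_sR_s$ has a negative eigenvalue, then $\zeta_N=\infty$, and no $\tau$ works for all isotropic materials.

## 6 A discrete Gårding inequality

When $c$ is indefinite, the term $(Gu,cGu)$ in (13) has no pointwise sign. We bound it using the continuous inequality (1). This section uses only the first-derivative operator.

### 6.1 Representing a difference operator by a derivative

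**Lemma 3.** *Let $V$ be a real separable Hilbert space. Let $\mathcal D$ be a bounded operator and $\operatorname{tr}$ a bounded functional on $V$, with*
$$
2(y,\mathcal Dy)_V=-(\operatorname{tr}y)^2\qquad\text{for all }y. \tag{15}
$$
*Put $\mathcal K=\mathbb R\oplus V$ and $k_0=(1,0)$. For $0<\varepsilon<1$, there are an isometry $Q_\varepsilon:V\to L^2(\mathbb R_+;\mathcal K)$ and a bounded Lipschitz family of operators $P_\varepsilon(x):V\to\mathcal K$, $x\ge0$, such that*
$$
P_\varepsilon(0)y=(\operatorname{tr}y)\,k_0,\qquad \|P_\varepsilon-Q_\varepsilon\|+\|\partial_xP_\varepsilon-Q_\varepsilon\mathcal D\|=O(\sqrt\varepsilon).
$$
*The norms are those of operators from $V$ to $L^2(\mathbb R_+;\mathcal K)$.*

*Proof.* Let $y(x)=e^{x(\mathcal D-\varepsilon)}y$. By (15),
$$
\frac{d}{dx}\|y(x)\|_V^2=-(\operatorname{tr}y(x))^2-2\varepsilon\|y(x)\|_V^2 .
$$
Hence $\|y(x)\|_V\le e^{-\varepsilon x}\|y\|_V$. Integrating over $\mathbb R_+$ shows that
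$$
(Q_\varepsilon y)(x)=\big(\operatorname{tr}y(x),\ \sqrt{2\varepsilon}\,y(x)\big)
$$
is an isometry. It satisfies $\partial_xQ_\varepsilon=Q_\varepsilon(\mathcal D-\varepsilon)$. Define
$$
P_\varepsilon(x)y=\big(\operatorname{tr}y(x),\ \sqrt{2\varepsilon}\min(x,1)\,y(x)\big).
$$
The difference $P_\varepsilon-Q_\varepsilon$ is supported in $[0,1]$, where both it and its derivative are $O(\sqrt\varepsilon)$. ∎

To include the SATs, we add a ghost index $*$, of weight $\theta$, to the half-line grid. Thus $V$ consists of pairs $y=(y_*,f)$, with $f=(f_0,f_1,\dots)$ and
$$
\|y\|_V^2=\theta y_*^2+\sum_sw_sf_s^2 .
$$
With $\mathsf D$ now the half-line operator, define
$$
\mathcal Dy=\Big(-\frac{y_*}{2\theta},\ \mathsf Df+\frac{y_*}{\theta}e_0\Big),\qquad \operatorname{tr}y=f_0-y_* . \tag{16}
$$
By (2), $2(y,\mathcal Dy)_V=-y_*^2-f_0^2+2f_0y_*$, which is (15). The triangle and Cauchy–Schwarz inequalities give
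$$
\|\mathcal D\|^2\le\|\mathsf D\|^2+\frac{5}{4\theta^2}, \tag{17}
$$
where $\|\mathsf D\|$ is the weighted operator norm on the half-line. For $h=1$ and $y_*=[u]$, the second entry of $\mathcal Dy$ is the lifted derivative of $u$, and $\operatorname{tr}y=\hat u$.

### 6.2 Ghost values at edges and corners

At a physical grid point $p$, let $\bar u(p)=0$ if $p$ lies on a clamped face. Otherwise, let $\bar u(p)$ be the mean of the values $u^b(p)$ over the blocks containing $p$.

For a block $b$ and a nonempty set $\Sigma$ of its sides through $p$, define
$$
y^b_\Sigma(p)=\sum_{\sigma\in\Sigma}[u]_\sigma(p)-(|\Sigma|-1)\big(u^b(p)-\bar u(p)\big).
$$
Put $y^b_\emptyset=u^b$. For a further side $\sigma\notin\Sigma$ of $b$ through $p$,
$$
y^b_\Sigma-y^b_{\Sigma\cup\{\sigma\}}=\begin{cases}\hat u_\sigma,&\Sigma=\emptyset,\\ \hat u_\sigma-\bar u,&\Sigma\neq\emptyset.\end{cases} \tag{18}
$$
The right-hand side vanishes on a clamped face and is the same on both sides of an interface.

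Following a chain of interfaces through $p$, and ending at a clamped face if there is one, gives
$$
|u^b(p)-\bar u(p)|\le\sum_{\sigma\ni p}|[u]_\sigma(p)| , \tag{19}
$$
where the sum is over the sides of all blocks. Hence there is a least $\gamma_p\ge1$ such that
$$
\sum_{b\ni p}\ \sum_{\Sigma\ne\emptyset}|y^b_\Sigma(p)|^2\le\gamma_p\sum_{\sigma\ni p}|[u]_\sigma(p)|^2\qquad\text{for all }u. \tag{20}
$$
This number depends only on the arrangement and types of the faces at $p$. Away from edges and corners, $\gamma_p=1$. If $n_p$ blocks meet at $p$, then (19) gives $\gamma_p\le2^dd^3n_p^2$. We set
$$
\Gamma(p)=d\Big(\theta\|\mathsf D\|^2+\frac5{4\theta}\Big)\gamma_p .
$$

### 6.3 The inequality

**Theorem 3.** *Suppose that (1) holds with $\alpha\ge0$. For every $\alpha'<\alpha$, there are $\kappa'\ge0$ and $h_0>0$ such that, for $h\le h_0$ and all grid functions $u$,*
$$
(Gu,cGu)+\frac{c_+}{h}\langle[u],\Gamma[u]\rangle\ge\alpha'\|Gu\|^2-\kappa'\|u\|^2 . \tag{21}
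$$
*If $c$ is constant in each block, one may take $\alpha'=\alpha$.*

*Proof.* **Step 1: local coordinates.** Fix $X_0\in\bar\Omega$. Let $\mathcal C$ be the cell whose relative interior contains $X_0$, and choose a vertex $O$ of $\mathcal C$. In Steps 1–4, $b$ ranges over the blocks containing $X_0$. All of them contain $\mathcal C$.

Label the one-dimensional cells of these blocks that issue from $O$ by a set $\mathcal I$. Block $b$ contains a subset $\mathcal I_b$ of size $d$, and $\mathcal C$ contains a subset $\mathcal I_0\subset\mathcal I_b$.

In block $b$, use reference coordinates $x_i\ge0$, $i\in\mathcal I_b$, measured from $O$ along these cells. Reflecting axes is harmless because the operators are mirror symmetric. The coordinates of neighboring blocks agree on each interface through $X_0$. The faces of $b$ through $X_0$ are precisely $\{x_i=0\}$ with $i\in\mathcal I_b\setminus\mathcal I_0$.

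Let $x^0$ denote the coordinates of $X_0$, and put
$$
K^b=\{x:\ x_i\ge0\text{ for }i\in\mathcal I_b\setminus\mathcal I_0\},\qquad c_0^b=c^b(X_0)-\alpha I .
$$

**Step 2: the continuous inequality on the cones.** Let $\psi^b\in H^1(K^b;\mathbb R^d)$ be Lipschitz functions. Suppose that they agree on the faces corresponding to interfaces and vanish on those corresponding to clamped faces. We claim that
$$
\sum_b\int_{K^b}\nabla\psi^b:c_0^b\nabla\psi^b\,dx\ge0 . \tag{22}
$$
Take a smooth cutoff $\chi$ that equals one near $X_0$ and whose support meets only cells containing $X_0$. Then $\phi=\chi\,\psi^b((x-x^0)/r)$ belongs to $\mathcal V$. Insert it in (1), multiply by $r^{2-d}$, and let $r\to0$. The Robin term is $O(r)$, and the term $\|\phi\|^2$ is $O(r^2)$. The rescaled gradients converge in $L^2$ to $\nabla\psi^b$. Continuity of $c$ gives (22).

**Step 3: transfer to grid functions.** Let $u$ be supported in a ball about $X_0$ whose closure meets only cells containing $X_0$. For small $h$, the operators acting on $u$ agree with the half-line operators based at $O$. We claim that
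$$
(Gu,c_0Gu)+c_+h^{-1}\langle[u],\Gamma[u]\rangle\ge0 . \tag{23}
$$
Both terms scale as $h^{d-2}$, so we rescale to $h=1$.

Define $y^b\in V^{\otimes\mathcal I_b}\otimes\mathbb R^d$ as follows. Given a multi-index in $\{*,0,1,\dots\}^{\mathcal I_b}$, let $p$ be the node obtained by replacing each $*$ by $0$. Let $\Sigma$ consist of the sides $\{x_i=0\}$ for the starred positions $i$. The corresponding entry of $y^b$ is $y^b_\Sigma(p)$, taken to be zero outside the ball. Set
$$
\Psi^b(x)=\Big(\bigotimes_{i\in\mathcal I_b}P_\varepsilon(x_i)\Big)y^b,\qquad x_i\ge0 .
$$
Insert the unit vector $k_0$ in every position $i\in\mathcal I\setminus\mathcal I_b$. All the $\Psi^b$ then take values in the same space $\mathcal K^{\otimes\mathcal I}\otimes\mathbb R^d$.

On the face $x_i=0$, Lemma 3 puts $k_0$ in position $i$ as well. In the positions $\mathcal I_b\setminus\{i\}$, which belong to that face, the operators $P_\varepsilon$ act on the array obtained by applying $\operatorname{tr}$ in position $i$. The entries of this array are given by (18). Therefore the $\Psi^b$ agree across the interfaces through $X_0$ and vanish on the clamped faces through $X_0$.

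For $i\in\mathcal I_0$, the array is zero because the face misses the ball. We may thus extend $\Psi^b$ by zero to a Lipschitz function in $H^1(K^b)$.

Expand $\Psi^b$ in an orthonormal basis of $\mathcal K^{\otimes\mathcal I}$. Apply (22) to each coefficient and sum over the basis. Let $\mathcal D_i$ denote $\mathcal D$ acting in position $i$. By Lemma 3,
$$
\partial_i\Psi^b=Q_\varepsilon^{\otimes\mathcal I_b}\mathcal D_iy^b+O(\sqrt\varepsilon)\quad\text{in }L^2,
$$
and $Q_\varepsilon^{\otimes\mathcal I_b}$ is an isometry. Letting $\varepsilon\to0$ gives
$$
\sum_b(c_0^b)_{ijk\ell}\,\big(\mathcal D_iy_j^b,\mathcal D_ky_\ell^b\big)_{V^{\otimes\mathcal I_b}}\ge0 . \tag{24}
$$

**Step 4: the ghost contribution.** The inner product in (24) is a weighted sum over multi-indices. At unstarred indices, $\mathcal D_iy^b=G_iu$ by (16). These indices contribute $(Gu,c_0Gu)$.

Let $\Pi$ be the projection onto multi-indices with at least one star. By (16), $\Pi\mathcal D_i=\Pi\mathcal D_i\Pi$. Since $c_0^b\preceq c_+I$, the starred indices contribute at most
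$$
c_+d\,\|\mathcal D\|^2\sum_b\|\Pi y^b\|^2 .
$$
By conformity, all ghost entries attached to a point $p$ have the same weight, namely $\theta$ times the surface weight of $p$ on any side. Thus (20) gives $\sum_b\|\Pi y^b\|^2\le\theta\langle[u],\gamma[u]\rangle$. Together with (17), this proves (23).

**Step 5: localization.** Let
$$
A(u)=(Gu,(c-\alpha'I)Gu)+c_+h^{-1}\langle[u],\Gamma[u]\rangle .
$$
Shrink the ball of Step 3 so that $c^b-\alpha'I\succeq c_0^b$ on a neighborhood of its closure. For blockwise constant $c$, this holds with $\alpha'=\alpha$. By (23), $A(u)\ge0$ when $u$ is supported in the ball and $h$ is small.

Cover $\bar\Omega$ by finitely many such balls. Choose smooth functions $\chi_n$, supported in them, with $\sum_n\chi_n^2=1$ on $\bar\Omega$. Write $A(u)=\sum_{p,p'}u(p)^TA_{pp'}u(p')$, where the nodes of different blocks are counted separately. Then
$$
A(u)-\sum_nA(\chi_nu)=\frac12\sum_n\sum_{p,p'}\big(\chi_n(p)-\chi_n(p')\big)^2\,u(p)^TA_{pp'}u(p').
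$$
Each row of $(A_{pp'})$ has a bounded number of nonzero entries. These are $O(h^{d-2})$ and couple nodes at distance $O(h)$. The right-hand side is therefore at least $-\kappa'\|u\|^2$, which proves (21). ∎

## 7 Stable SATs for coercive problems

We identify a grid function with a piecewise constant function by dividing each coordinate interval into consecutive pieces of lengths $hw_s$. These fill the interval, since (2) and exactness on affine functions give $\sum_sw_s=N$. Each node lies within $O(h)$ of its piece.

Let $\phi\in\mathcal V$, and let $\phi_h$ be its restriction to the grid. Then $[\phi_h]=0$. At almost every point $\phi$ is differentiable, so it differs from an affine function by $o(h)$ on nearby stencils. Since $\phi$ is Lipschitz, dominated convergence gives
$$
D\phi_h\to\nabla\phi\ \text{ in }L^2,\qquad W(\phi_h,\phi_h)\to0,\qquad a_h(\phi_h,\phi_h)\to a(\phi,\phi). \tag{25}
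$$

### 7.1 Stability

For a coercive problem, define
$$
|u|_h^2=\|Du\|^2+W(u,u)+h^{-1}\|[u]\|_\partial^2 .
$$

**Theorem 4.** *Use either traction.*

*(a) Suppose that (1) holds with $\alpha>0$. Let*
$$
Z\succeq Z_*+\eta\,c_+\Gamma I,\qquad\text{with a fixed }\eta\in\Big(\frac{c_-}{c_-+\alpha},\,1\Big]. \tag{26}
$$
*Then there are $\alpha_1,\kappa_1,h_0>0$ such that, for $h\le h_0$ and all $u$,*
$$
a_h(u,u)\ge\alpha_1|u|_h^2-\kappa_1\|u\|^2 . \tag{27}
$$
*In particular, $\eta=1$ works for every coercive problem.*

*(b) Conversely, suppose that $a_h(u,u)\ge\alpha\|Du\|^2-\kappa\|u\|^2$ for all $u$, along a sequence $h\to0$ and with any penalties. Then (1) holds with the same constants.*

*(c) If $c$ is constant in each block, (1) holds with $\alpha=0$, and $Z\succeq Z_*+c_+\Gamma I$, then $a_h(u,u)\ge-C\|u\|^2$ for small $h$.*

*Proof.* (a) The normal blocks satisfy $\alpha I\preceq B\preceq c_+I$. By Lemma 1, $Y$ is bounded independently of $h$, so (12) and (13) apply.

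Choose $0<\alpha'<\alpha$ and $0<\eta'<\eta$ such that
$$
\alpha_2:=\eta'\alpha'-(1-\eta')c_->0 .
$$
Bound the fraction $\eta'$ of $(Gu,cGu)$ from below by Theorem 3, and the remainder by $c\succeq-c_-I$. Then (13) gives
$$
a_h(u,u)\ge\alpha_2\|Gu\|^2+\widetilde W(u)+(\eta-\eta')\frac{c_+}h\langle[u],\Gamma[u]\rangle-\kappa'\|u\|^2 .
$$
Now use (12) and $\|Du\|\le\|Gu\|+Ch^{-1/2}\|[u]\|_\partial$.

(b) Take $u=\phi_h$ and use (25).

(c) The normal blocks are semidefinite, and $Y=\zeta B_0$. Combine (13) with Theorem 3 for $\alpha'=0$. ∎

Inequality (27) gives stability in time. The quantity $F=2E+(\kappa_1+1)\|u\|^2$ satisfies
$$
F\ge(\dot u,\varrho\dot u)+\alpha_1|u|_h^2+\|u\|^2,\qquad \dot F=2(\kappa_1+1)(u,\dot u)\le CF .
$$
Hence $F(t)\le e^{Ct}F(0)$, uniformly in $h$. Some growth must be allowed, because a coercive continuous problem may buckle.

### 7.2 Positivity of the energy

To exclude spurious growing modes, we assume that
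$$
\sum_s(f_{s+1}-f_s)^2\le C\,f^T\Big(\mathsf D^T\mathsf{HD}+\sum_sR_s\Big)f, \tag{28}
$$
with $C$ independent of $N$. The second-order operator satisfies (28) with $C=1$.

**Remark 2.** Condition (28) follows from two properties. The first is nullspace consistency [15]: the matrix in (28) annihilates only constants. The second is the narrow-stencil structure of [11]: for interior $s$, $R_sf=0$ forces a $(q+1)$st difference of $f$ at a fixed offset from $s$ to vanish.

To see this, suppose that $(\mathsf Df)_s=0$ and $R_sf=0$ for all $s$ in a sufficiently long fixed window about a node $r$. On the interior part of the window, $f$ is a polynomial with zero derivative, hence constant. If $r$ is near an end, continuing $f$ by this constant produces a null vector of the whole matrix. In either case $f_{r+1}=f_r$. Thus $(f_{r+1}-f_r)^2$ is bounded by a multiple of the energy in the window. Only finitely many windows occur up to translation, and summing over $r$ gives (28).

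Let $\bar{\mathcal V}$ be the $H^1$ closure of $\mathcal V$. Let $\lambda_n$ and $\lambda_n^h$ be the eigenvalues of $a$ on $\bar{\mathcal V}$ and of $a_h$, relative to $(\cdot,\varrho\,\cdot)$, in increasing order and with multiplicity.

**Theorem 5.** *Assume (28) and the hypotheses of Theorem 4(a). Then $\lambda_n^h\to\lambda_n$ for every $n$. If $a\ge0$ and its null space contains only constant fields, the scheme is energy stable for all sufficiently small $h$.*

*Proof.* By (25) and the min–max principle, $\limsup\lambda_n^h\le\lambda_n$.

For the reverse inequality, consider a sequence $u_h$ with $\|u_h\|$ and $a_h(u_h,u_h)$ bounded above. By (27), $|u_h|_h$ is bounded. The blockwise multilinear interpolant of $\bar u_h$ belongs to $\mathcal V$. By (19), (28) and $B\succeq\alpha I$, it is bounded in $H^1$. By the same estimates, it differs from $u_h$ by $O(h)$ in $L^2$ and by $O(h^{1/2})$ in $L^2$ of the faces.

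A subsequence of $u_h$ therefore converges to some $u\in\bar{\mathcal V}$ in both of these norms. Summation by parts against test functions supported inside a block shows that $Du_h\rightharpoonup\nabla u$.

Let $\phi\in\mathcal V$. By (25) and the Cauchy–Schwarz inequality, $W(\phi_h,u_h)\to0$. Moreover, $T\phi_h$ is bounded and $\|[u_h]\|_\partial\to0$. Hence $a_h(\phi_h,u_h)\to a(\phi,u)$.

The form $\tilde a_h=a_h+\kappa_1(\cdot,\cdot)$ is nonnegative, so
$$
\tilde a_h(u_h,u_h)\ge2\tilde a_h(\phi_h,u_h)-\tilde a_h(\phi_h,\phi_h).
$$
Let $h\to0$, and then let $\phi\to u$ in $H^1$. We obtain
$$
\liminf a_h(u_h,u_h)\ge a(u,u). \tag{29}
$$

Apply this argument to the first $n$ orthonormal discrete eigenvectors, along a subsequence realizing $\liminf\lambda_n^h$. Their limits are orthonormal. By (29), the Rayleigh quotient on the span of the limits is at most $\liminf\lambda_n^h$. Hence $\lambda_n\le\liminf\lambda_n^h$.

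Finally, suppose that $a\ge0$ and that its null space consists of constant fields and has dimension $n_0\ge0$. These fields satisfy $[\phi]=0$ and $U\phi=0$, so they are null vectors of $a_h$. Since $\lambda^h_{n_0+1}\to\lambda_{n_0+1}>0$, there is no negative eigenvalue for small $h$. ∎

### 7.3 Two counterexamples

**The additional penalty is needed.** On the clamped unit square, let
$$
S:cS=|S|^2+2M\det S,\qquad M>0 .
$$
The determinant integrates to zero, so $a(\phi,\phi)=\|\nabla\phi\|^2$. All normal blocks equal $I$, and we may take $c_+=1+M$.

Let $u$ be supported on the face $x_1=0$, away from the corners. On this face, $G_1u=u/(2\theta h)$ by (2), and $Lu$ has rank at most one. The part of (11) that depends on $M$ is therefore $2M\langle u_1,D_2u_2\rangle$.

Let $u_2$ be a unit impulse and $u_1=-hD_2u_2$. Then
$$
a_h(u,u)\le C_1(1+\max|Z|)-C_2M,\qquad\|u\|^2\le C_1h^2,
$$
with $C_1,C_2>0$ independent of $h$ and $M$. For large $M$, the scheme thus has growth rates of order $1/h$ unless the penalty is at least proportional to $c_+$. No penalty determined by the normal blocks alone, such as (10), covers all coercive problems.

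**For variable coefficients, nonnegative energy is not enough.** On the clamped unit cube in $\mathbb R^3$, define $c$ by
$$
\nabla\phi:c\nabla\phi=2\det\big(\nabla(x_1x_2),\nabla\phi_1,\nabla\phi_2\big).
$$
This is a Jacobian determinant, so $a\equiv0$ on $\mathcal V$. All normal blocks vanish, and hence $W=0$.

For $u$ supported away from the boundary, summation by parts gives
$$
a_h(u,u)=2\big(u_1,(M_1-M_2)D_3u_2\big),\qquad M_i=D_ix_i-x_iD_i\quad\text{(no sum)}.
$$
In the interior, $M_i$ is a nonzero stencil in direction $i$ that is independent of $h$ and has no central entry. Thus $M_1\ne M_2$.

Let $u_2$ be a unit impulse, $u_1=-h(M_1-M_2)D_3u_2\neq0$, and $u_3=0$. Then
$$
a_h(u,u)=-2h^{-1}\|u_1\|^2\le-C_3h^{-1}\|u\|^2,\qquad C_3>0 .
$$
For every penalty, the scheme has growth rates of order at least $h^{-1/2}$. Theorem 4(c) therefore does not extend to variable coefficients, even linear ones.

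## 8 Conclusions

The stability theorem of [1] extends to compatible operators and to indefinite stiffness tensors. For semidefinite stiffness, the penalty (14) gives energy stability, and on clamped faces it is the least penalty determined by the local normal blocks. For indefinite stiffness, the penalty (26) makes the scheme uniformly coercive exactly when the continuous problem is coercive.

The results for indefinite stiffness require a sufficiently fine grid. The additional penalty has the necessary dependence on $c_+$, but we do not claim that the constant $\Gamma$ is optimal. Convergence rates are not addressed here.
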